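\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vspan}{Span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{Trace}

\begin{document}

\title{Ricci-pseudosymmetric hypersurfaces\\ in irreducible symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Ricci-pseudosymmetric hypersurfaces in all irreducible Riemannian symmetric spaces of non-constant curvature and dimension at least five. They are Einstein, except for a short list of homogeneous hypersurfaces in complex space forms. In particular, every Ricci-semisymmetric hypersurface in these spaces is Einstein, and every semisymmetric one is locally symmetric. The results are local and need no assumption on the shape operator.
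\end{abstract}

\section{Introduction.}

The curvature operators $R(X,Y)$ of a Riemannian manifold $M$ act as derivations on tensors and annihilate every parallel tensor. One calls $M$ \emph{semisymmetric} if $R(X,Y)\cdot R=0$, and \emph{Ricci-semisymmetric} if $R(X,Y)\cdot\Ric=0$. More generally, $M$ is \emph{Ricci-pseudosymmetric} in the sense of Deszcz if at each point there is a number $L$ such that
\begin{align}\label{eqn:pseudo}
R(X,Y)\cdot\Ric=L\,(X\wedge Y)\cdot\Ric
\end{align}
for all tangent vectors $X,Y$, where $(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$.

The problem of finding the hypersurfaces with these properties goes back to Nomizu \cite{nomizu}. In real space forms there are many of them. The Ricci-semisymmetric hypersurfaces of Euclidean spaces were classified by Mirzoyan \cite{mirzoyan}, and Cartan's isoparametric hypersurfaces in spheres are Ricci-pseudosymmetric (cf.\ \cite{deszcz-yaprak}).

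Non-flat complex space forms of complex dimension $m\geq3$ contain no Ricci-semisymmetric real hypersurfaces (cf.\ \cite{ki-nakagawa-suh,kimura-maeda}). The non-Hopf case for $m=2$, raised as a problem by Cecil and Ryan, was settled by Cui and Hu \cite{cui-hu}. Condition (\ref{eqn:pseudo}) and its variants were studied in these spaces in \cite{cho-hamada-inoguchi,kim-park-song,kon}.

For the other symmetric spaces, the results known to us concern one family at a time, and most of them need an additional hypothesis. P\'erez and Santos \cite{perez-santos} considered a cyclic version of Ricci-semisymmetry in quaternionic projective spaces. Lee, Suh and Woo \cite{lee-suh-woo} studied Ricci-semisymmetric Hopf hypersurfaces in the complex quadric $Q^m$. In the complex two-plane Grassmannian $G_2(\mathbb C^{m+2})$, the equation $R\cdot K=0$ was treated for the shape operator in \cite{loo1}, and for certain other symmetric tensors $K$ on Hopf hypersurfaces in \cite{hwang-lee-woo,panagiotidou-tripathi}.

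Two stronger conditions have been studied in general ambient spaces. Nikolayevsky and Park \cite{nikolayevsky-park} completed the classification of Einstein hypersurfaces in irreducible symmetric spaces, and locally symmetric hypersurfaces are the subject of recent work of Kim, Nikolayevsky and Tojeiro \cite{kim-nikolayevsky-tojeiro}.

Here we solve (\ref{eqn:pseudo}) for hypersurfaces in every simply connected irreducible symmetric space of non-constant curvature and dimension at least five. We prove that a connected hypersurface is Ricci-pseudosymmetric exactly when it is Einstein or an open part of one of the following (cf.\ Theorem~\ref{thm:main}).
\begin{enumerate}
\item A geodesic sphere in $\mathbb CP^m$ or $\mathbb CH^m$.
\item A horosphere, or a tube around a totally geodesic $\mathbb CH^{m-1}$, in $\mathbb CH^m$.
\item The tube of radius $\pi/4$ around a totally geodesic $\mathbb CP^k$ in $\mathbb CP^{2k+1}$.
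\end{enumerate}
The bound on the dimension is sharp. It follows that Ricci-semisymmetric hypersurfaces are Einstein and that semisymmetric ones are locally symmetric (cf.\ Theorem~\ref{thm:semi}). Outside complex space forms we obtain more: any symmetric tensor field which satisfies (\ref{eqn:pseudo}) in place of $\Ric$ is a multiple of the identity at each point (cf.\ Theorem~\ref{thm:tensor}).

The plan of the paper is the following. In Sect.~2, we find the spaces whose isotropy algebra can contain an operator of rank four. In Sect.~3, we express (\ref{eqn:pseudo}) as a splitting of the tangent space of the hypersurface. In Sect.~4, we use a pencil of symmetric operators to rule out such splittings, except in complex quadrics, $SU_3$, $SU_3/SO_3$ and their duals. These spaces are treated in Sect.~5--6, according to the type of the normal vector. The classification theorems are proved in Sect.~7.

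\section{Irreducible symmetric spaces}

Throughout, $\hat M$ is a simply connected irreducible Riemannian symmetric space of non-constant curvature and dimension $n+1\geq5$. We denote its curvature tensor by $\hat R$ and the sign of its scalar curvature by $\ve$. Each tangent space is identified with a fixed one, $\fp$, by means of an isometry. The operators $\hat R(U,V)$ span the isotropy algebra $\fk\subset\mathfrak{so}(\fp)$. We identify $\mathfrak{so}(\fp)$ with $\Lambda^2\fp$, so that $\la z,U\wedge V\ra=\la zV,U\ra$ and $\hat R$ is a symmetric operator on $\Lambda^2\fp$.

A space and its dual have the same $\fp$ and $\fk$, and opposite curvature tensors. \emph{In Sect.~2--6, the name of a compact space stands for that space or its dual.} The metric is scaled so that the formulas below hold.

For the complex quadric $Q^m$, $m\geq3$, we have $\fp=\mathbb C^m$ and $\fk=\mathfrak{so}_m\oplus\mathbb RJ$, where $J$ is multiplication by $i$. For $x,y\in\mathbb R^m$, put $x\barwedge y:=x\wedge y+ix\wedge iy\in\mathfrak{so}_m$. Then
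\begin{align}\label{eqn:quadric}
\hat R(X,Y)=\ve\{x_1\barwedge y_1+x_2\barwedge y_2-\la JX,Y\ra J\}
\end{align}
for $X=x_1+ix_2$ and $Y=y_1+iy_2$. Up to the isotropy group, a unit vector has the form
\begin{align}\label{eqn:theta}
\cos\theta\,e_1+i\sin\theta\,e_2,\qquad 0\leq\theta\leq\pi/4,
\end{align}
where $e_1,\dots,e_m$ is the standard basis. It is called \emph{$\mathfrak A$-principal} if $\theta=0$ (cf.\ \cite{berndt-suh}).

For $SU_3/SO_3$ and $SU_3$, the space $\fp$ consists of the traceless Hermitian $3\times3$ matrices over $\mathbb K=\mathbb R$ and $\mathbb K=\mathbb C$ respectively, and
\begin{align}\label{eqn:su3}
\la U,V\ra=\tfrac12\trace UV,\qquad \hat R(U,V)=\ve\ad[U,V].
\end{align}

The \emph{index} of $\hat M$ is the least codimension of a proper Lie triple system in $\fp$. It is at least $2$, since the curvature is not constant. By Berndt and Olmos \cite{berndt-olmos1,berndt-olmos2}, who extended results of Iwahori and Onishchik, the spaces of index at most $4$ are the following.
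\begin{center}
\begin{tabular}{c|l}
index & spaces\\ \hline
2 & $\mathbb CP^m$ $(m\geq2)$, \ $Q^m$ $(m\geq3)$, \ $SU_3/SO_3$\\
3 & $G_3(\mathbb R^{m+3})$ $(m\geq3)$, \ $G_2/SO_4$, \ $SU_3$\\
4 & $\mathbb HP^m$ $(m\geq2)$, \ $G_2(\mathbb C^{m+2})$ $(m\geq3)$, \ $G_4(\mathbb R^{m+4})$ $(m\geq4)$,\\
  & $Spin_5$, \ $Sp_3/U_3$, \ $SU_5/SO_5$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:rank}
Suppose $\hat M$ is not a complex space form, and let $0\neq z\in\fk$. Then $\rank z\geq4$. Equality can hold only if $\hat M$ is one of
\[
\mathbb HP^m,\quad Q^m,\quad G_2(\mathbb C^{m+2})\ (m\geq3),\quad SU_3,\quad SU_3/SO_3.
\]
\end{lemma}
\begin{proof}
Assume $\rank z\leq4$. Since $z$ is a derivation of $\hat R$, its kernel is a Lie triple system. So $\hat M$ occurs in the table, with index at most $\rank z$.

For $G_r(\mathbb R^{m+r})$, $r\in\{3,4\}$, write $z=a\otimes1+1\otimes b$ on $\mathbb R^m\otimes\mathbb R^r$. If $b=0$, then $\rank z\geq2r\geq6$. If $b\neq0$, each complex eigenvalue of $b$ has multiplicity at most $r-2$, and so $\rank z\geq2m\geq6$.

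In general, $\rank z$ is the number of weights of $\fp\otimes\mathbb C$, for a maximal torus containing $z$, which do not vanish on $z$. For $Spin_5$, $SU_5/SO_5$ and $G_2/SO_4$ the torus has dimension two. The weights include $\pm a_1$, $\pm a_2$, $\pm a_1\pm a_2$ in the first two cases, and are $\pm a_1\pm a_2$, $\pm3a_1\pm a_2$ in the third. At most one of the four pairs vanishes on $z$, so $\rank z\geq6$. For $Sp_3/U_3$ the weights are $\pm(a_j+a_k)$, $j\leq k$, and we may assume $a_1\neq0$ on $z$. For $j=2,3$, one of $a_1+a_j$ and $2a_j$ is then non-zero, and again $\rank z\geq6$.

It remains to exclude rank two when the index is $2$. For $SU_3/SO_3$ the weights are $0,\pm a_1,\pm2a_1$, so $\rank z=4$. For $Q^m$, write $z=a+tJ$ with $a\in\mathfrak{so}_m$. If $t=0$, then $\rank z$ is a multiple of $4$. If $t\neq0$, then $\ker z$ is the $(-it)$-eigenspace of $a$, which is isotropic for the standard complex bilinear form. Its complex dimension is at most $m/2$, so $\rank z\geq2\lceil m/2\rceil\geq4$.
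\end{proof}

\section{Hypersurfaces in $\hat M$}

Let $M$ be a connected smooth hypersurface in $\hat M$ with local unit normal $N$ and shape operator $S=-\hat\nabla N$. At a given point, write $T=N^\perp\subset\fp$ for its tangent space. Every $z\in\mathfrak{so}(\fp)$ decomposes as
\begin{align}\label{eqn:zT}
z=z^T+zN\wedge N,\qquad z^T\in\mathfrak{so}(T).
\end{align}
The equations of Gauss and Codazzi read
\begin{align}
R(X,Y)&=\hat R(X,Y)^T+SX\wedge SY,\label{eqn:gauss}\\
(\nabla_XS)Y-(\nabla_YS)X&=-\hat R(X,Y)N.\label{eqn:codazzi}
\end{align}

For $L\in\mathbb R$, put $R_L(X,Y):=R(X,Y)-L\,X\wedge Y$. An orthogonal decomposition $T=E\oplus F$ with $E,F\neq0$ will be called an \emph{$L$-splitting} if all operators $R_L(U,V)$ preserve $E$ and $F$. A \emph{splitting} is an $L$-splitting for some $L$. No continuity of $L$, $E$ or $F$ is assumed.

Condition (\ref{eqn:pseudo}) says that $\Ric$ commutes with the operators $R_L(U,V)$. Hence, where $\Ric$ is not a multiple of the identity, each of its eigenspaces is a summand of an $L$-splitting.

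By the pair symmetry of $R_L$, the decomposition is an $L$-splitting if and only if $R_L(E,F)=0$, that is,
\begin{align}\label{eqn:split}
\hat R(X,Y)^T=L\,X\wedge Y-SX\wedge SY,\qquad X\in E,\ Y\in F.
\end{align}
We denote by $P$ the orthogonal projection of $T$ onto $E$, and put
\[
\fl:=\vspan\{\hat R(X,Y):X\in E,\ Y\in F\}.
\]
Note that if a skew-symmetric operator of rank two preserves $E$ and $F$, then its image lies in $E$ or in $F$.

\begin{lemma}\label{lem:commute}
There are no non-zero vectors $X\in E$ and $Y\in F$ with both $\hat R(X,F)=0$ and $\hat R(E,Y)=0$. In particular, $\fl\neq0$.
\end{lemma}
\begin{proof}
Such vectors would lie in a common maximal abelian subspace of $\fp$. The operator $qU:=\hat R(U,X)Y=\hat R(U,Y)X$ is symmetric, and acts on the root space of a restricted root $\gamma$ as $\ve\gamma(X)\gamma(Y)$. It is non-zero, because an irreducible root system is not contained in two hyperplanes (cf.\ \cite[Lemma 1]{nikolayevsky-park}). However, $q$ vanishes on the hyperplane $E\oplus F$, and $\trace q=0$ since $\hat M$ is Einstein and $X\perp Y$. Thus $q=0$, a contradiction.
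\end{proof}

We say that $N$ has \emph{constant type} on an open set if its values there are congruent under isometries of $\hat M$. For $\mathfrak A$-principal hypersurfaces in $Q^m$, the first assertion of the next lemma is \cite[Lemma 6]{loo2}. See also \cite[Lemma 2]{nikolayevsky-park}.

\begin{lemma}\label{lem:type}
Suppose $N$ has constant type near a point. If $H\in T$ and $\hat R(H,N)=0$, then $SH=0$. Consequently,
\begin{align}\label{eqn:RH}
R_L(H,U)=\hat R(H,U)^T-L\,H\wedge U,\qquad U\in T.
\end{align}
\end{lemma}
\begin{proof}
Parallel translations in $\hat M$ are induced by isometries. Translating $N$ back along a curve in $M$ with initial velocity $U$, we therefore obtain a curve in the isotropy orbit of $N$. Its initial velocity is $-SU$, so $SU\in\fk N$. But $H\perp\fk N$, since $\la\hat R(V,W)N,H\ra=\la\hat R(N,H)V,W\ra=0$. Hence $SH=0$, and (\ref{eqn:RH}) follows from (\ref{eqn:gauss}).
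\end{proof}

\emph{From here to the end of Sect.~6, $\hat M$ is not a complex space form.} By Lemma~\ref{lem:rank} and (\ref{eqn:zT}), the map $z\mapsto z^T$ is then injective on $\fk$. Define
\[
\Sigma:=\{z=\hat R(U,V):\ U,V\in\fp,\ \rank z^T\leq2\}.
\]
An element of $\Sigma$ has the form $u\wedge v+w\wedge N$. Hence
\begin{align}\label{eqn:sigma}
0\neq z\in\Sigma\quad\Longrightarrow\quad\rank z=4,\quad N\in\im z.
\end{align}
We call a point of $M$ \emph{ordinary} unless one of the following holds:
\begin{itemize}
\item $\hat M=Q^m$ and $N$ is $\mathfrak A$-principal;
\item $\hat M=SU_3$ and $\det N=0$;
\item $\hat M=SU_3/SO_3$.
\end{itemize}
In particular, $n\geq5$ if there is an ordinary point.

\begin{lemma}\label{lem:lines}
At an ordinary point, the following hold.
\begin{enumerate}
\item[(a)] $\Sigma$ is contained in a union of three lines through the origin.
\item[(b)] If $\Sigma\neq\{0\}$, then $\hat M$ is $Q^m$ or $G_2(\mathbb C^{m+2})$, $m\geq3$. In this case $\dim\hat R(Y,\fp)\geq3$ for all $Y\neq0$, with strict inequality unless $\hat M=Q^3$.
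\item[(c)] If $\hat M=Q^3$ and $N$ is given by (\ref{eqn:theta}), then $\Sigma\subset(e_2\barwedge\mathbb R^3)\oplus\mathbb RJ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0\neq z\in\Sigma$. By (\ref{eqn:sigma}), we need only consider the first four spaces in Lemma~\ref{lem:rank}.

Let $\hat M=\mathbb HP^m$. We may take $z=\ve\hat R(U,V)$ with $U,V$ orthonormal, that is,
\[
z=U\wedge V+\sum_{\nu=1}^3\{J_\nu U\wedge J_\nu V-2\la J_\nu U,V\ra J_\nu\}.
\]
Choose the canonical basis $J_1,J_2,J_3$ of the quaternionic structure and a unit vector $W\perp\mathbb HU$ so that $V=cJ_1U+sW$. Then $z$ commutes with $J_1$. On the $J_1$-complex planes with bases $\{U,W\}$ and $\{J_2U,J_2W\}$, it has the matrices
\[
\begin{pmatrix}-4ic&s\\-s&-2ic\end{pmatrix},\qquad
\begin{pmatrix}0&s\\-s&-2ic\end{pmatrix}.
\]
Both are non-zero and at least one is invertible. So $\rank z\geq6$, a contradiction.

Let $\hat M=SU_3$. Then $z=\ad(ia)$, where $a\in\fp$ has a double eigenvalue. If $v$ is an eigenvector for the simple eigenvalue, $\im z$ consists of the matrices $vw^*+wv^*$ with $w\perp v$. These are singular, which contradicts $\det N\neq0$.

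Let $\hat M=G_2(\mathbb C^{m+2})$, $m\geq3$, and write $z=a\otimes1+1\otimes b$ on $\mathbb C^m\otimes\mathbb C^2$. If $b$ is not scalar, the complex rank of $z$ is at least $m\geq3$. So we can take $b=0$, and $a$ is skew-Hermitian of rank one. The condition $N\in\im a\otimes\mathbb C^2$ determines $\im a$. Thus $\Sigma$ lies in one line. The kernel of $\hat R(Y,\cdot)$ is a proper Lie triple system and the index is $4$, which gives (b) for this space.

Let $\hat M=Q^m$ and $z=a+tJ$, and let $N$ be given by (\ref{eqn:theta}) with $\theta>0$. If $t=0$, then $\im z$ is the complexification of a real plane and contains $N$. Hence $z\in\mathbb R\,e_1\barwedge e_2$. If $t\neq0$, the proof of Lemma~\ref{lem:rank} shows that $m\in\{3,4\}$ and that $\ker z$ is a maximal isotropic subspace. It determines $z$ up to a real factor, since $a$ acts as $-it$ on $\ker z$, as $it$ on the conjugate subspace, and as $0$ on the remaining line if $m=3$. Moreover, $\ker z$ lies in the complex hyperplane $(\mathbb CN)^\perp$. A line meets a smooth conic in at most two points, and a plane contains at most two lines of a smooth quadric surface. So there are at most two possible kernels, and (a) follows.

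If $m=3$, these kernels are spanned by the vectors
\[
v'+iv''=(i\sin\theta,\ \cos\theta,\ \pm i\sqrt{\cos2\theta}),\qquad v',v''\in\mathbb R^3.
\]
As $a$ is a multiple of $v'\barwedge v''$ and $v'=\cos\theta\,e_2$, we get (c). Finally, $Q^m$ has four positive restricted roots, of multiplicities $1,1,m-2,m-2$. At most one of them vanishes on $Y$, so $\dim\hat R(Y,\fp)\geq m$.
\end{proof}

\section{Splittings at ordinary points}

In this section, $T=E\oplus F$ is an $L$-splitting at an ordinary point. By Lemma~\ref{lem:lines}(a), a linear subspace contained in $\Sigma$ has dimension at most one.

\begin{lemma}\label{lem:planes}
If $L\neq0$, then $T$ is an orthogonal sum of subspaces of dimension at most two which are invariant under $S$ and $P$.
\end{lemma}
\begin{proof}
As $S$ and $P$ are symmetric, $T$ is an orthogonal sum of minimal invariant subspaces. Suppose one of them, $T'$, has dimension at least three.

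For each $t\in\mathbb R$, choose an eigenvector $u=X+Y\in T'$ of $S-tP$, with $X\in E$ and $Y\in F$. Let $\mu$ be its eigenvalue and put $\lambda=\mu+t$. Then
\begin{align}\label{eqn:pencil}
Su=SX+SY=\lambda X+\mu Y.
\end{align}
The space $\vspan\{X,Y\}\subset T'$ is invariant under $P$, so by minimality it is not invariant under $S$. Hence $X\neq0$, $Y\neq0$, and
\[
\omega:=L\,X\wedge Y-SX\wedge SY\neq0.
\]
By (\ref{eqn:pencil}), $\omega$ lies in $\Lambda^2\vspan\{X,Y,SX\}$, so it has rank two. Thus $\hat R(X,Y)\in\Sigma$ by (\ref{eqn:split}), and there are at most three possibilities for the plane $\im\omega$. We also obtain from (\ref{eqn:pencil})
\begin{align}\label{eqn:omega}
\lambda\omega=Su\wedge(L-\lambda S)Y,\qquad\mu\omega=(L-\mu S)X\wedge Su.
\end{align}

Suppose two parameters $t\neq t'$ give the same $\mu$. With the obvious notation,
\[
t\la X,X'\ra=\la(S-\mu)u,u'\ra=t'\la X,X'\ra,
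\]
so $X\perp X'$. Hence each value of $\mu$ occurs for finitely many $t$, and likewise for $\lambda$. We may therefore restrict $t$ to an infinite set on which $\lambda$ and $\mu$ are injective and non-zero, and on which $\Pi:=\im\omega$ is constant. By (\ref{eqn:omega}),
\begin{align}\label{eqn:Pi}
\lambda X+\mu Y,\quad SX-(L/\mu)X,\quad SY-(L/\lambda)Y\quad\text{lie in }\Pi.
\end{align}

Take a shortest non-trivial linear relation $\sum c_jX_j=0$ among these infinitely many vectors $X$. Applying $S$ gives $\sum c_j(L/\mu_j)X_j\in\Pi\cap E$. This vector is non-zero, for otherwise the two relations would combine to a shorter one. So $\Pi\cap E\neq0$, and in the same way $\Pi\cap F\neq0$. Hence $\Pi$ is invariant under $P$. Now (\ref{eqn:Pi}) shows first that $X,Y\in\Pi$, and then that $SX,SY\in\Pi$. Thus $\vspan\{X,Y\}$ is invariant under $S$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:principal}
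If $L\neq0$, then $E$ or $F$ contains a principal vector.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:planes}, $T$ is an orthogonal sum of $S$-invariant planes $T_j=\vspan\{X_j,Y_j\}$, $1\leq j\leq r$, where $X_j\in E$ and $Y_j\in F$ are not principal. Then $\dim\hat M=2r+1\geq7$. An irreducible symmetric space of dimension $7$ has constant curvature, so $r\geq4$. As the dimension is odd, Lemma~\ref{lem:rank} shows that $\fk$ has no non-zero element of rank at most four.

Let $z=\hat R(X_1,Y_2)$ and $\tilde z=\hat R(X_k,Y_l)$, where $k,l\geq3$ are distinct. By (\ref{eqn:split}),
\[
\im z^T=T_1\oplus T_2,\qquad\im\tilde z^T=T_k\oplus T_l.
\]
With $w=zN$ and $\tilde w=\tilde zN$, we compute from (\ref{eqn:zT})
\[
[z,\tilde z]=\tilde w\wedge w+(z^T\tilde w-\tilde z^Tw)\wedge N.
\]
This element of $\fk$ has rank at most four, so it vanishes. The vectors $z^T\tilde w$ and $\tilde z^Tw$ are then equal and orthogonal. Hence $\tilde z^Tw=0$, that is, $w\perp T_k\oplus T_l$. Since $k,l$ are arbitrary, $w\in T_1\oplus T_2$. So the image of $z$ lies in a space of dimension five, and $0<\rank z\leq4$. This is impossible.
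\end{proof}

\begin{lemma}\label{lem:reduction}
We have $\hat M=Q^3$, and $\fl$ is spanned by elements of $\Sigma$. Furthermore, either $\dim\fl=1$, or $\dim\fl\geq3$ and one of $E,F$ is a line.
\end{lemma}
\begin{proof}
\textbf{Case I.} $L=0$.

By (\ref{eqn:split}), $\hat R$ maps $E\times F$ into $\Sigma$. A vector space is not a finite union of proper algebraic subsets, so the image lies in a single line. By Lemma~\ref{lem:commute}, $\fl=\mathbb Rz$ with $0\neq z\in\Sigma$. By the same lemma, after interchanging $E$ and $F$ if necessary, $\hat R(E,Y)\neq0$ for all non-zero $Y\in F$.

For each such $Y$, some $SX\wedge SY$ is a non-zero multiple of $z^T$. Thus $S$ maps $F$ injectively into the plane $\im z^T$, and $\dim F\leq2$. Since $\fp=E\oplus F\oplus\mathbb RN$, we get
\[
\dim\hat R(Y,\fp)\leq\dim\fl+(\dim F-1)+1\leq3.
\]
Hence $\hat M=Q^3$ by Lemma~\ref{lem:lines}(b).

\textbf{Case II.} $L\neq0$.

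By Lemma~\ref{lem:principal}, we may assume that $E$ contains a principal vector. Let $X\in E$ be any such vector, with $SX=\lambda X$. Then
\begin{align}\label{eqn:adapted}
\hat R(X,Y)^T=X\wedge(L-\lambda S)Y,\qquad(L-\lambda S)Y\perp X
\end{align}
for all $Y\in F$. So $\hat R(X,F)\subset\Sigma$, and $F_1:=F\cap\ker(L-\lambda S)$ has codimension at most one in $F$.

We claim that $F_1=0$. Otherwise $\lambda\neq0$, and $S=\mu:=L/\lambda$ on $F_1$. For $X'\in E$ and $Y\in F_1$ we have
\begin{align}\label{eqn:adapted2}
\hat R(X',Y)^T=(L-\mu S)X'\wedge Y,\qquad(L-\mu S)X'\perp Y.
\end{align}
As before, $E_1:=E\cap\ker(L-\mu S)$ has codimension at most one in $E$. It contains $X$, and $\hat R(E_1,F_1)=0$. The situation is now symmetric in $E$ and $F$, so by Lemma~\ref{lem:commute} we may assume $E_1\neq E$.

For $X'\in E\setminus E_1$, equation (\ref{eqn:adapted2}) shows that $\hat R(X',\cdot)$ maps $F_1$ injectively into $\Sigma$. Hence $\dim F_1=1$ and $\Sigma\neq\{0\}$. If $F_1\neq F$, then similarly $\dim E_1=1$, and $n=4$, which is excluded. If $F=F_1=\mathbb RY$, then $\hat R(E,Y)\subset\Sigma$, and so $\dim\hat R(Y,\fp)\leq2$. This contradicts Lemma~\ref{lem:lines}(b), and the claim follows.

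Thus $F=\mathbb RY$ is a line. By Lemma~\ref{lem:planes}, there are orthonormal principal vectors $X_1,\dots,X_{n-2}$ in $E$. They are orthogonal to $Y$ and $SY$. By the claim and (\ref{eqn:adapted}), the $\hat R(X_j,Y)$ are linearly independent elements of $\Sigma$. So $n-2\leq3$, and we conclude that $\hat M=Q^3$ and $\dim\fl\geq3$. Finally, complete $X_1,X_2,X_3$ to an orthonormal basis of $E$ by a vector $X_0$. The plane $\vspan\{X_0,Y\}$ is $S$-invariant, so $\hat R(X_0,Y)\in\Sigma$ as well.
\end{proof}

\section{Hypersurfaces in complex quadrics}

\begin{lemma}\label{lem:ordinary}
There is no splitting at an ordinary point.
\end{lemma}
\begin{proof}
Suppose $T=E\oplus F$ is one. By Lemma~\ref{lem:reduction}, $\hat M=Q^3$, and we take $N$ as in (\ref{eqn:theta}) with $\theta>0$. By Lemma~\ref{lem:lines}(c), no element of $\fl$ has a component along $a:=e_1\barwedge e_3$. In view of (\ref{eqn:quadric}), this means $\la aE,F\ra=0$. So $a^T$ commutes with $P$.

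Put $H=-\sin\theta\,e_1+i\cos\theta\,e_2$. Then $e_1=\cos\theta\,N-\sin\theta\,H$, and
\[
a^T=-\sin\theta\,H\wedge e_3+ie_1\wedge ie_3.
\]
The operator $-(a^T)^2$ has the distinct eigenvalues $\sin^2\theta$, $1$, $0$, with eigenspaces
\[
T_1=\vspan\{H,e_3\},\quad T_2=\vspan\{ie_1,ie_3\},\quad T_3=\mathbb Re_2.
\]
These are irreducible under $a^T$, so each of them lies in $E$ or in $F$. By (\ref{eqn:quadric}),
\begin{align*}
\ve\hat R(ie_3,e_3)&=J, & \ve\hat R(ie_3,H)&=\cos\theta\,e_3\barwedge e_2,\\
\ve\hat R(e_2,e_3)&=e_2\barwedge e_3, & \ve\hat R(e_2,H)&=\sin\theta\,e_1\barwedge e_2-\cos\theta\,J.
\end{align*}
At least one of $T_2,T_3$ is not in the summand containing $T_1$. Hence $\dim\fl\geq2$. Lemma~\ref{lem:reduction} now shows that $\dim\fl\geq3$ and that one summand is $T_3$. But $\hat R(T_2,T_3)=0$, so $\dim\fl\leq2$, a contradiction.
\end{proof}

In the $\mathfrak A$-principal case we also need the Codazzi equation. The last step below is the computation of the principal curvatures of an $\mathfrak A$-principal Hopf hypersurface in \cite{loo2}, which rests on an identity from \cite{berndt-suh}.

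\begin{lemma}\label{lem:A-principal}
Let $\hat M=Q^m$, and let $N$ be $\mathfrak A$-principal on a non-empty open set $\mathcal U\subset M$. Then some point of $\mathcal U$ has no splitting.
\end{lemma}
\begin{proof}
Suppose every point of $\mathcal U$ has a splitting. Put $\xi=-JN$ and $\phi=J^T$. At a given point we take $N=e_1$, so that
\[
T=\mathbb R\xi\oplus\mathcal V\oplus i\mathcal V,\qquad\mathcal V:=\vspan\{e_2,\dots,e_m\}.
\]
The normal has constant type and $\hat R(i\mathcal V,N)=0$. By Lemma~\ref{lem:type} and (\ref{eqn:quadric}), we have $S(i\mathcal V)=0$ and
\begin{align}\label{eqn:RL}
R_L(iv,\xi)=(\ve-L)\,iv\wedge\xi,\qquad R_L(iv,w)=\ve\la v,w\ra\phi-L\,iv\wedge w
\end{align}
for $v,w\in\mathcal V$.

If $L=0$, the first equation shows that $\xi$ and $i\mathcal V$ lie in one summand. By the second, this summand is invariant under $\phi$, so it is all of $T$. Hence $L\neq0$.

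Taking $v\perp w$ in (\ref{eqn:RL}), we see that $iv$ and $w$ lie in the same summand whenever both are non-zero. As $\dim\mathcal V\geq2$, the space $i\mathcal V$ lies in $E\cup F$. So it lies in one summand, say $F$, and then $\mathcal V\subset F$ too. Thus $E=\mathbb R\xi$, and the first equation of (\ref{eqn:RL}) gives $L=\ve$. Since $\hat R(\xi,\mathcal V)=0$, equation (\ref{eqn:split}) becomes $S\xi\wedge Sv=\ve\,\xi\wedge v$ for all $v\in\mathcal V$. It follows that
\begin{align}\label{eqn:hopf}
S\xi=\alpha\xi,\qquad\alpha Sv=\ve v.
\end{align}

So $S\xi=\alpha\xi$ on all of $\mathcal U$, for a smooth function $\alpha$. From $\nabla_X\xi=\phi SX$ we get $(\nabla_XS)\xi=(X\alpha)\xi+\alpha\phi SX-S\phi SX$. By (\ref{eqn:codazzi}),
\[
\la\{\alpha(\phi S+S\phi)-2S\phi S\}X,Y\ra=-\la\hat R(X,Y)N,\xi\ra
\]
for tangent vectors $X,Y\perp\xi$. Take $X=v$ and $Y=iv$, where $v\in\mathcal V$ is a unit vector. The left side is $\ve$ by (\ref{eqn:hopf}). The right side is $-\ve$, because $\hat R(v,iv)=-\ve J$. This contradiction proves the lemma.
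\end{proof}

\section{Hypersurfaces in $SU_3$ and $SU_3/SO_3$}

\begin{lemma}\label{lem:det0}
Let $\hat M$ be $SU_3/SO_3$ or $SU_3$. If $\det N=0$ on an open set, then no point of this set has a splitting.
\end{lemma}
\begin{proof}
The normal has constant type, and we take $N=\diag(1,-1,0)$. Let $d=\dim_{\mathbb R}\mathbb K$ and
\[
H=\tfrac1{\sqrt3}\diag(1,1,-2),\qquad U_u=\begin{pmatrix}0&u\\u^*&0\end{pmatrix}\quad(u\in\mathbb K^2).
\]
Then $T=\mathbb RH\oplus\mathcal C\oplus\mathcal W$, where $\mathcal W=\{U_u:u\in\mathbb K^2\}$ and $\mathcal C$ consists of the matrices whose only non-zero entries are in positions $(1,2)$ and $(2,1)$. Let $c_1,\dots,c_d$ be an orthonormal basis of $\mathcal C$. The $c_j$ act on $\mathbb K^2$ as anticommuting traceless Hermitian involutions. By (\ref{eqn:su3}), we have $\hat R(H,N)=0$, $\hat R(H,\mathcal C)=0$ and
\[
\hat R(H,U_u)^T=\sqrt3\,\ve B_u,\qquad B_u:=\sqrt3\,H\wedge U_u+\sum_{j=1}^dc_j\wedge U_{c_ju}.
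\]
Suppose $E\oplus F$ is an $L$-splitting. By (\ref{eqn:RH}), it is preserved by the operators $L\,H\wedge c_j$ and $\sqrt3\,\ve B_u-L\,H\wedge U_u$.

If $L\neq0$, the first operators show that $\mathbb RH\oplus\mathcal C$ lies in one summand, say $E$. Applying the second ones to $c_1$ gives $\mathcal W\subset E$, so $F=0$.

If $L=0$, let $u$ run over a real orthonormal basis of $\mathbb K^2$. The operator $-\sum_uB_u^2$ commutes with $P$, and acts on $\mathbb RH$, $\mathcal C$, $\mathcal W$ as $6d$, $2d$, $d+3$ respectively. So $6d$ is a simple eigenvalue, and we may assume $H\in E$. From $B_uH=-\sqrt3\,U_u$ we get $\mathcal W\subset E$. For a unit vector $u$ we have $B_uU_{c_ju}\in c_j+\mathbb RH$, so $\mathcal C\subset E$. Again $F=0$, a contradiction.
\end{proof}

Now let $\hat M=SU_3/SO_3$, and consider a point where $\det N\neq0$. We take $N$ diagonal, and let $H=\diag(H_1,H_2,H_3)$ be a unit vector orthogonal to $N$. For each cyclic permutation $(j,k,l)$ of $(1,2,3)$, put
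\[
f_j=E_{kl}+E_{lk},\qquad z_j=\ad(E_{lk}-E_{kl}),\qquad h_j=H_l-H_k,
\]
where the $E_{kl}$ are the matrix units. Then $H,f_1,f_2,f_3$ is an orthonormal basis of $T$, and (\ref{eqn:su3}) gives
\begin{align}\label{eqn:zj}
z_j^T=h_j\,H\wedge f_j+f_k\wedge f_l,\qquad\hat R(\omega)=\ve\sum_j\la\omega,z_j^T\ra z_j\quad(\omega\in\Lambda^2T).
\end{align}
We have $\diag(h_1,h_2,h_3)=\pm\sqrt3\,N$. So $\sum h_j=0$ and $\sum h_j^2=6$, and hence
\begin{align}\label{eqn:cubic}
h_j^3=3h_j+\delta,\qquad\delta:=h_1h_2h_3\neq0.
\end{align}

Let $*$ be the Hodge operator on $\Lambda^2T$ with $*(H\wedge f_j)=f_k\wedge f_l$. Recall that $\omega$ is decomposable if and only if $\la\omega,*\omega\ra=0$. By (\ref{eqn:zj}), the kernel $\mathcal N$ of $\hat R$ in $\Lambda^2T$ consists of the bivectors
\[
\omega_p=\sum_jp_j(H\wedge f_j-h_j\,f_k\wedge f_l),\qquad p\in\mathbb R^3,
\]
and we have
\begin{align}\label{eqn:star}
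\hat R(*\omega_p)=\ve\sum_j(1-h_j^2)p_jz_j.
\end{align}

\begin{lemma}\label{lem:conic}
\begin{enumerate}
\item[(a)] $\Sigma$ contains no two-dimensional subspace, and $\mathcal N$ contains no two-dimensional subspace of decomposable bivectors.
\item[(b)] If $\omega\in\mathcal N$ is non-zero and decomposable, then $\hat R(*\omega)\notin\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of $\sum p_jz_j^T$ and $\omega_p$ is decomposable if and only if $\sum h_jp_j^2=0$. This quadratic form on $\mathbb R^3$ is non-degenerate, which gives (a). By (\ref{eqn:cubic}), we have $h_j(1-h_j^2)^2=4h_j+\delta(1+h_j^2)$. So if $p\neq0$ and $\sum h_jp_j^2=0$, then
\[
\sum_jh_j(1-h_j^2)^2p_j^2=\delta\sum_j(1+h_j^2)p_j^2\neq0.
\]
Together with (\ref{eqn:star}), this gives (b).
\end{proof}

\begin{lemma}\label{lem:wu}
Let $\hat M=SU_3/SO_3$, and let $\det N\neq0$ on a non-empty open set $\mathcal U\subset M$. Then some point of $\mathcal U$ has no splitting.
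\end{lemma}
\begin{proof}
After shrinking $\mathcal U$, we may assume that the matrix $N$ has a double eigenvalue either everywhere or nowhere on $\mathcal U$. In the former case $N$ has constant type, and $\det S=0$ by Lemma~\ref{lem:type}. Suppose there is an $L$-splitting at a point of $\mathcal U$, with $\dim E\leq\dim F$.

\textbf{Case I.} $\dim E=\dim F=2$.

We first show that $\hat R(X,Y)\neq0$ for all unit vectors $X\in E$, $Y\in F$. Assume $\hat R(X,Y)=0$, and complete $X$ and $Y$ to orthonormal bases $\{X,X'\}$ of $E$ and $\{Y,Y'\}$ of $F$. If $L\neq0$, then $\vspan\{X,Y\}$ is $S$-invariant by (\ref{eqn:split}), and hence so is $\vspan\{X',Y'\}$. Whether or not $L=0$, equation (\ref{eqn:split}) now gives $\hat R(X',Y')\in\Sigma$. As $X'\wedge Y'=\pm*(X\wedge Y)$, this contradicts Lemma~\ref{lem:conic}(b).

In particular $\dim\hat R(X,F)=2$, so $L\neq0$ by Lemma~\ref{lem:conic}(a). Since $\dim(E\wedge F)>\dim\fk$, there is a non-zero $\omega\in\mathcal N\cap(E\wedge F)$. By the previous paragraph it is not decomposable.

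Let $G$ be the symmetric operator on $\Lambda^2T$ given by $G(U\wedge V)=SU\wedge SV$. It satisfies $G\circ*\circ G=(\det S)\,*$. By (\ref{eqn:split}), we have $G\omega=L\omega$, and so
\[
L\,G(*\omega)=(\det S)*\omega.
\]
The inner product with $\omega$ gives $\det S=L^2\neq0$, and hence $G(*\omega)=L*\omega$. As $*\omega\in E\wedge F$, equation (\ref{eqn:split}) yields $\hat R(*\omega)=0$. By (\ref{eqn:star}), $h_j^2=1$ for some $j$. Then $(h_1,h_2,h_3)=\pm(1,1,-2)$ up to order, and $N$ has a double eigenvalue. This forces $\det S=0$, a contradiction.

\textbf{Case II.} $E=\mathbb RX$ for a unit vector $X$.

If $L=0$ or $X$ is principal, then $\hat R(X,F)\subset\Sigma$. By Lemma~\ref{lem:conic}(a), this space has dimension at most one. So $\mathcal N\cap(X\wedge F)$ has dimension at least two, contrary to the same lemma.

Hence $L\neq0$ and $SX=aX+bX'$, where $b\neq0$ and $X'\in F$ is a unit vector. Put $\omega=*(X\wedge X')$. For $Y\in F$, each term on the right side of (\ref{eqn:split}) has a factor in $\vspan\{X,X'\}$. Therefore
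\begin{align}\label{eqn:perp}
\la\hat R(\omega),X\wedge Y\ra=\la\hat R(X,Y),\omega\ra=0.
\end{align}
So $\hat R(\omega)^T$ annihilates $X$, and $\hat R(\omega)\in\Sigma$. By Lemma~\ref{lem:conic}(b), we have $\hat R(X,X')\neq0$.

If $\hat R(X,Y)=0$ for a non-zero $Y\in F$, then $SX\in\vspan\{X,Y\}$ by (\ref{eqn:split}), so $Y$ is a multiple of $X'$, which we have just excluded. Thus $\hat R(X,F)=\fk$, and (\ref{eqn:perp}) and (\ref{eqn:zj}) give $\omega\in\mathcal N$. On the other hand,
\[
\hat R(*\omega)^T=\hat R(X,X')^T=-SX\wedge\{(L/b)X+SX'\}
\]
is decomposable. This contradicts Lemma~\ref{lem:conic}(b).
\end{proof}

\section{Ricci-pseudosymmetric hypersurfaces}

From now on we distinguish a compact space from its dual.

\begin{theorem}\label{thm:tensor}
Let $M$ be a hypersurface in a simply connected irreducible symmetric space which is neither a real nor a complex space form. Then the points without a splitting are dense in $M$. Consequently, if $K$ is a continuous field of symmetric endomorphisms of $TM$, and at each point
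\[
R(X,Y)\cdot K=L\,(X\wedge Y)\cdot K
\]
for some number $L$ and all $X,Y$, then $K$ is a multiple of the identity at each point.
\end{theorem}
\begin{proof}
Such an ambient space has dimension at least five. Let $\mathcal U\subset M$ be open and non-empty. If it contains an ordinary point, Lemma~\ref{lem:ordinary} applies. Otherwise $\hat M$ is $Q^m$, $SU_3$ or $SU_3/SO_3$, up to duality. In the first two cases we use Lemma~\ref{lem:A-principal} and Lemma~\ref{lem:det0} respectively. In the third, we use Lemma~\ref{lem:det0} if $\det N$ vanishes identically on $\mathcal U$, and Lemma~\ref{lem:wu} if it does not. In all cases, $\mathcal U$ contains a point without a splitting.

The set where $K$ is not a multiple of the identity is open, and the eigenspaces of $K$ give a splitting at each of its points. So this set is empty.
\end{proof}

It remains to consider $\mathbb CP^m$ and $\mathbb CH^m$, $m\geq3$, with holomorphic sectional curvature $4\ve$. This case is essentially known (cf.\ \cite{kim-park-song,kon}), and we include a short argument for completeness. Put $\xi=-JN$, $\phi=J^T$, and let $\mathcal D$ be the orthogonal complement of $\xi$ in $T$. Equation (\ref{eqn:split}) becomes
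\begin{align}\label{eqn:csf}
\ve\{\phi X\wedge\phi Y-2\la\phi X,Y\ra\phi\}=(L-\ve)X\wedge Y-SX\wedge SY.
\end{align}

\begin{lemma}\label{lem:csf}
In $\mathbb CP^m$ and $\mathbb CH^m$, $m\geq3$, the summands of any splitting are $\mathbb R\xi$ and $\mathcal D$.
\end{lemma}
\begin{proof}
Suppose $s:=\la\phi X,Y\ra\neq0$ for some $X\in E$, $Y\in F$. If $v$ is in the kernel of the left side of (\ref{eqn:csf}), then
\[
2sv-\la\phi Y,v\ra X+\la\phi X,v\ra Y\in\mathbb R\xi.
\]
The inner products with $\phi X$ and $\phi Y$ give $\la\phi X,v\ra=\la\phi Y,v\ra=0$, and so $v\in\mathbb R\xi$. Thus the left side has image $\mathcal D$, of dimension at least four. It follows that $\vspan\{X,Y,SX,SY\}=\mathcal D$. The pairs with $s\neq0$ are dense in $E\times F$, so $T\subset\mathcal D$, which is absurd.

Hence $\phi$ preserves $E$ and $F$, and we may assume $\xi\in E$. Suppose $0\neq X\in E\cap\mathcal D$. For every non-zero $Y\in F$, the vectors $X,Y,\phi X,\phi Y$ are independent. Comparing ranks in (\ref{eqn:csf}) gives $L=\ve$ and $SX\wedge SY=-\ve\,\phi X\wedge\phi Y$. As $\dim F\geq2$, we see that $SX$ is a non-zero multiple of $\phi X$. This holds for all such $X$, so $S=a\phi$ on $E\cap\mathcal D$ for a constant $a\neq0$. This contradicts the symmetry of $S$.
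\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a connected hypersurface in a simply connected irreducible symmetric space $\hat M$ of non-constant curvature, $\dim\hat M\geq5$. Then $M$ is Ricci-pseudosymmetric if and only if it is Einstein or an open part of one of the following:
\begin{enumerate}
\item[(a)] a geodesic sphere in $\mathbb CP^m$ or $\mathbb CH^m$;
\item[(b)] a horosphere, or a tube around a totally geodesic $\mathbb CH^{m-1}$, in $\mathbb CH^m$;
\item[(c)] the tube of radius $\pi/4$ around a totally geodesic $\mathbb CP^k$ in $\mathbb CP^{2k+1}$, where the holomorphic sectional curvature is $4$.
\end{enumerate}
In cases (a)--(c), the function $L$ in (\ref{eqn:pseudo}) is a positive constant.
\end{theorem}
\begin{proof}
Einstein hypersurfaces clearly satisfy (\ref{eqn:pseudo}). If $\hat M$ is not a complex space form, the converse follows from Theorem~\ref{thm:tensor} with $K=\Ric$, and Schur's lemma.

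Let $\hat M$ be $\mathbb CP^m$ or $\mathbb CH^m$, $m\geq3$, and let $M$ satisfy (\ref{eqn:pseudo}). By Lemma~\ref{lem:csf}, $M$ is pseudo-Einstein, that is, $\Ric X=aX+b\la X,\xi\ra\xi$ for some functions $a,b$. By the theorems of Cecil--Ryan \cite{cecil-ryan} and Montiel \cite{montiel} (see \cite[Sect.~6]{niebergall-ryan}), the connected pseudo-Einstein hypersurfaces are exactly the open parts of the following:
\begin{itemize}
\item the hypersurfaces in (a) and (b);
\item the tubes of radius $r$ around $\mathbb CP^k\subset\mathbb CP^m$, where $0<k<m-1$ and $\cot^2r=k/(m-k-1)$;
\item the tube of radius $r$ around $Q^{m-1}\subset\mathbb CP^m$, where $\cot^22r=m-2$.
\end{itemize}
All of them have $b\neq0$ and $S\xi=\alpha\xi$. So they satisfy (\ref{eqn:pseudo}) exactly when $\mathbb R\xi\oplus\mathcal D$ is an $L$-splitting. By (\ref{eqn:csf}), this means
\[
\alpha SY=(L-\ve)Y,\qquad Y\in\mathcal D.
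\]

In (a) and (b), $S$ is a scalar on $\mathcal D$ and the condition holds. We get $L=\cot^2r$ and $L=\coth^2r$ for the geodesic spheres of radius $r$, $L=1$ for horospheres, and $L=\tanh^2r$ for the tubes. For the other two types, $S$ has two eigenvalues on $\mathcal D$ and $\alpha=\pm2\cot2r$. The condition then holds if and only if $\alpha=0$ and $L=1$. This leaves exactly (c).
\end{proof}

\begin{theorem}\label{thm:semi}
Let $M$ and $\hat M$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] $M$ is Ricci-semisymmetric if and only if it is Einstein.
\item[(b)] $M$ is semisymmetric if and only if it is locally symmetric.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (a) is the case $L=0$ of Theorem~\ref{thm:main}.

Let $M$ be semisymmetric. It is Einstein by (a), so $\hat M$ is not a complex space form, by the list of pseudo-Einstein hypersurfaces above. We use Szab\'o's structure theorem \cite{szabo}: near each point of an open dense set, a semisymmetric manifold is a Riemannian product of locally symmetric spaces, surfaces, and spaces whose curvature tensor has non-trivial nullity (real cones, K\"ahler cones, and spaces foliated by Euclidean leaves of codimension two).

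A non-trivial product decomposition gives a $0$-splitting, and so does a nullity vector. Since $n\geq4$, Theorem~\ref{thm:tensor} shows that $\nabla R=0$ on a dense set, and hence everywhere. The converse is clear.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(a)] The Einstein hypersurfaces in Theorem~\ref{thm:main} are listed in \cite[Theorems 1 and 2]{nikolayevsky-park}. They are the open parts of geodesic spheres of one particular radius in $\mathbb HP^m$ and $\mathbb OP^2$, of codimension one Einstein solvmanifolds in spaces of non-compact type and rank at least two, and of certain hypersurfaces with a totally geodesic foliation in $SU_3/SO_3$ and its dual. Hence there are no Ricci-pseudosymmetric hypersurfaces, even locally, in $\mathbb HH^m$, in $\mathbb OH^2$, or in any compact $\hat M\neq SU_3/SO_3$ of rank at least two. This includes $Q^m$ and $G_2(\mathbb C^{m+2})$, with no Hopf assumption.
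\item[(b)] Theorem~\ref{thm:main} fails in dimension four. The tubes of radius $\pi/4$ around holomorphic curves in $\mathbb CP^2$ are pseudo-Einstein with $S\xi=0$, and so they satisfy (\ref{eqn:pseudo}) with $L=1$ (cf.\ \cite{cho-hamada-inoguchi}).
\end{enumerate}
\end{remark}

\end{document}
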